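\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calH{\mathcal{H}}
\def\g{\mathfrak{g}}
\def\GL{{\rm GL}}
\def\git{/\!\!/}

\begin{document}

\title{Hua's formula and the cohomology of singular moduli of Higgs bundles}
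\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hua's formula~\cite{Hua} obtains the Kac polynomials $A_n(q)$ of the
quiver with one vertex and $g$ loops from a sum over partitions
$\lambda=(1^{m_1}2^{m_2}\cdots)$:
\begin{equation}
\label{hua}
\sum_\lambda q^{(g-1)\langle\lambda,\lambda\rangle}
\prod_i\frac1{(q^{-1})_{m_i}}\,T^{|\lambda|}
=\Exp\Big(\sum_{n\geq1}\frac{A_n(q)}{q-1}\,T^n\Big),
\qquad
\langle\lambda,\lambda\rangle:=\sum_{i,j}\min(i,j)\,m_im_j .
\end{equation}
Rodriguez Villegas~\cite{RV} refined $A_n$ by truncating the sum to
$\lambda_1\leq N$ and keeping its terms apart. The factor
$1/(q^{-1})_m$ is the Poincar\'e series of $B\GL_m$. In this note we
prove a version of~\eqref{hua} for a curve, in which $B\GL_m$ is
replaced by a stack of semistable Higgs bundles. For a curve it is the
right hand side that is known, so the identity gives new information
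about the cohomology of these stacks.

Let $C$ be a smooth projective complex curve of genus $g\geq2$. Fix
coprime integers $r_0>0$ and $d_0$. Let $\M_n$ be the stack of
semistable Higgs bundles on $C$ of rank $r=nr_0$ and degree $d=nd_0$,
so that $n=\gcd(r,d)$, and put
$$
B_n:=H^*(\M_n,\Q),\qquad P_n(t):=\sum_k\dim B_n^k\;t^k,\qquad
\rho:=(2g-2)r_0^2 .
$$
In degree zero $B_n$ is the equivariant cohomology of the
representation variety (Lemma~\ref{betti}):
\begin{equation}
\label{hom}
B_n\cong H^*_{\GL_n(\C)}\big(\Hom(\pi_1(C),\GL_n(\C)),\Q\big).
\end{equation}

For $n=1$ the stack is smooth, and $P_1$ was found by
Schiffmann~\cite{Sch} and Mellit~\cite{Mel}. We write $H_n(t)$ for this
known series in rank $nr_0$ and degree $1$. Thus $(1-t^2)H_n(t)$ is the
Poincar\'e polynomial of a smooth Higgs moduli space. For $n>1$ the
stack $\M_n$ is singular. Counting points then gives its Borel--Moore
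homology~\cite{MS,Dav24}, which differs from its cohomology. As far as
we know, $P_n$ with $n>1$ has been computed only in rank $2$, by
Daskalopoulos, Weitsman, Wentworth and Wilkin~\cite{DWWW}, who used
Morse theory on a singular space (see~\cite{WW} for the group
$U(2,1)$).

The \emph{weight series} of a graded mixed Hodge structure $V$ is
$$
w(V):=\sum_{j,k}(-1)^k\dim\Gr^W_jV^k\;z^j .
$$
If $V$ is pure, meaning that $V^k$ has weight $k$, then $w(V)$ is the
Poincar\'e series of $V$ at $t=-z$. We set $q:=z^{-2}$. The operator
$\Exp$ turns sums into products and sends $z^jT^n$ to
$(1-z^jT^n)^{-1}$.

\begin{theorem}
\label{main}
For every slope $d_0/r_0$ we have
\begin{equation}
\label{main-fmla}
\sum_\lambda q^{\frac\rho2\langle\lambda,\lambda\rangle}
\prod_i w(B_{m_i})\;T^{|\lambda|}
=\Exp\Big(\sum_{n\geq1}q^{\frac\rho2n^2}H_n(-z)\,T^n\Big).
\end{equation}
\end{theorem}

The coefficient of $T^n$ involves $w(B_n)$ only through
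$\lambda=(1^n)$. Hence~\eqref{main-fmla} determines the weight series
in every rank and degree. To pass to Betti numbers we need purity,
which is not automatic for a singular space.

\begin{theorem}
\label{pure}
If $\gcd(r,d)\leq3$, or if $r\leq4$, then $H^*(\M_n,\Q)$ is pure.
\end{theorem}

\begin{corollary}
\label{explicit}
Put $s:=t^{2\rho}$. Let $S^kH$ be the Poincar\'e series of the $k$-th
graded symmetric power of a space with Poincar\'e series $H$. For every
slope
\begin{align*}
P_2&=H_2+s\,(S^2H_1-H_1),\\
P_3&=H_3+s^2H_1(H_2-H_1)+s^3(S^3H_1-H_1),
\end{align*}
and for $r_0=1$
$$
P_4=H_4+s^3H_1(H_3-P_2)+s^4(S^2H_2-P_2)
+s^5(H_2\,S^2H_1-H_1^2)+s^6(S^4H_1-H_1).
$$
\end{corollary}

The case $r_0=1$ of $P_2$ is the one treated in~\cite{DWWW}. The other
two formulas give all equivariant Betti numbers of
$\Hom(\pi_1(C),\GL_3(\C))$ and $\Hom(\pi_1(C),\GL_4(\C))$. For example,
in genus $2$, rank $3$ and degree $0$ we have $H_1=(1+t)^4/(1-t^2)$ and
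$$
P_3/H_1=1+t^2+4t^3+3t^4+8t^5+10t^6+16t^7+29t^8+32t^9+49t^{10}
+72t^{11}+\cdots
$$

We do not prove purity beyond Theorem~\ref{pure}, so in the remaining
cases we obtain the weight series but not all of the Betti numbers. In
degree zero we can say the following.

\begin{proposition}
\label{range}
Let $d=0$ and $n\geq5$, and let $c_k$ be the coefficient of $(-z)^k$ in
the series $w(B_n)$ given by~\eqref{main-fmla}. Then $\dim B_n^k=c_k$
for $k\leq(2g-2)(3n-5)$, and
$$
\dim B_n^k=c_k+O(k^{n-5}),\qquad k\rightarrow\infty .
$$
\end{proposition}

For comparison, the even Betti numbers grow like $k^{n-1}$.

\begin{remark}
The proofs use cohomology groups $\A_Z$ indexed by invariant subsets
$Z\subset\mathfrak{gl}_r$. These are a form of the microlocal homology
with supports used in~\cite{DHKSV,SV}. Their filtration by nilpotent
orbits is a topological counterpart of the filtration by singular
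support in~\cite{AG}. Stratifying by the Jordan type of an endomorphism
is the basic device of~\cite{Hua,Sch,MS}, and Schiffmann and
Vasserot~\cite{SV} apply it to these groups for quivers. What we add is
the identification of the strata on the semistable locus with ordinary
cohomology (Proposition~\ref{strata}), and a criterion for the
connecting maps to vanish (Proposition~\ref{criterion}).
\end{remark}

\section{Definition of $\A_Z$}

\subsection{A Hamiltonian presentation}
Fix $x\in C$ and put $G:=\GL_r(\C)$, $\g:=\mathfrak{gl}_r(\C)$. By an
\emph{object} we mean a semistable pair
$(E,\phi:E\rightarrow E\otimes K_C(x))$ of slope $d_0/r_0$. Objects
form an abelian category, on which $E\mapsto E_x$ is exact and
faithful. The rank of an object is a multiple of $r_0$.

Let $X=X_n$ be the moduli space of objects of rank $r$ with a frame
$E_x\cong\C^r$. It is a quasi-projective $G$-variety with a good
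quotient~\cite[I, Theorem 4.10]{Sim}. It is smooth and symplectic, and
the residue of $\phi$ is a moment map
$\mu:X\rightarrow\g$~\cite{Mar94}. The stabilizer of $E$ is $\Aut E$,
with Lie algebra $\End E\subset\g$. The tangent space at $E$ is
$\T(E,E)$, where
$$
\T(E,E'):=\mathbb{H}^1\big(\calH om(E,E')(-x)\rightarrow
\calH om(E,E')\otimes K_C(x)\big).
$$
The group $\mathbb H^0$ of this complex vanishes by faithfulness, and
$\mathbb H^2$ vanishes by Serre duality. So
\begin{equation}
\label{tangent}
\dim\T(E,E')=2g\,\rk E\,\rk E' .
\end{equation}
With $Y=Y_n:=\mu^{-1}(0)$ we have $\M_n=[Y/G]$ and $B_n=H^*_G(Y)$.

Let $Q\subset G$ be the stabilizer of a flag whose successive quotients
have dimensions $r_0n_1,r_0n_2,\ldots$ Let $\mathfrak q$ be its Lie
algebra and $\mathfrak u$ the Lie algebra of its unipotent radical. Let
$X_Q\subset X$ consist of the objects for which the flag in $E_x$ comes
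from a filtration by subobjects.

\begin{lemma}
\label{flags}
The set $X_Q$ is a smooth closed subvariety of codimension
$2g\dim\mathfrak u$. On it $\mu$ takes values in $\mathfrak q$ and has
traceless diagonal blocks. Moreover,
$H^*_Q(X_Q\cap Y)\cong\bigotimes_jB_{n_j}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cocharacter defining $Q$. Its fixed locus is
$\prod_jX_{n_j}$. By the Rees construction, $X_Q$ is the set of $p$ for
which $\lim_{t\to0}\gamma(t)p$ exists. Since $X$ is affine over
$X\git G$, this set is closed. By the theorem of Bia\l ynicki-Birula it
is smooth, and its codimension is given by~\eqref{tangent} at a fixed
point. The diagonal blocks of $\mu$ are the residues of the graded
pieces, so they are traceless by the residue theorem. Finally, $\gamma$
contracts $X_Q\cap Y$ onto $\prod_jY_{n_j}$, equivariantly for the Levi
subgroup.
\end{proof}

We work with mixed Hodge modules~\cite{Sai}. Equivariant complexes are
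handled by finite dimensional approximations of $EG$. We write
$\{c\}:=(-c)[-2c]$; this operation preserves purity and multiplies $w$
by $q^{-c}$. We will use that direct image along a good quotient map
$[S/G]\rightarrow S\git G$ behaves as it does for a proper map: it
preserves weights and commutes with base change and with vanishing
cycles (\cite{Kin}; see also~\cite[\S4.1]{DM}).

\begin{lemma}
\label{betti}
For $d=0$ there is an isomorphism~\eqref{hom}.
\end{lemma}

\begin{proof}
Let $R\subset Y$ consist of the Higgs bundles that have a harmonic
metric for which the frame is unitary. By~\cite[II, \S7]{Sim}, $R$ is
$U(r)$-equivariantly homeomorphic to the analogous subset of
$\Hom(\pi_1(C),G)$, and it is proper over either coarse moduli space.
Its fibre over a polystable $E$ is $U(r)/K$, with $K$ maximal compact
in $\Aut E$.

Let $S$ be $Y$ or $\Hom(\pi_1(C),G)$. A fibre of $S\rightarrow S\git G$
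retracts onto its closed orbit, so its equivariant cohomology is
$H^*(B\Aut E)=H^*(BK)$. Hence the inclusion $R\subset S$ induces an
isomorphism between the direct images of $\Q$ on $S\git G$. Both sides
of~\eqref{hom} are therefore $H^*_{U(r)}(R)$.
\end{proof}

\subsection{Vanishing cycles with supports}
On $X\times\g$ consider the invariant function
$$
f(p,\omega):=\tr(\omega\,\mu(p)).
$$
Since $\mu$ is a moment map, $f(\cdot,\omega)$ is critical exactly on
$$
X^\omega:=\{E\in X:\omega\in\End E\}.
$$
The rank of its Hessian at $E$ is the rank of $\omega$ acting on
$\T(E,E)$. The critical locus of $f$ consists of the pairs $(p,\omega)$
with $p\in Y^\omega:=Y\cap X^\omega$.

Let $\varphi$ be the functor of unipotent vanishing cycles of $f$. We
normalize it to be the identity on complexes supported in $\{f=0\}$. It
is a direct summand of the functor
$K\mapsto(R\Gamma_{{\rm Re}f\geq0}K)|_{f=0}$, and it commutes with
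Verdier duality $\D$. For a locally closed invariant subvariety
$Z\subset\g$, with inclusion $i:X\times Z\rightarrow X\times\g$, define
$$
\A_Z:=H^*_G(X\times Z,\,i^!\varphi\,\Q)\{-gr^2\}.
$$
If $Z'\subset Z$ is closed there is a long exact sequence
\begin{equation}
\label{les}
\cdots\rightarrow\A^k_{Z'}\rightarrow\A^k_Z\rightarrow
\A^k_{Z\setminus Z'}\rightarrow\A^{k+1}_{Z'}\rightarrow\cdots
\end{equation}

The functors $i^!$ and $\varphi$ do not commute, but there is a natural
map $\varphi\,i^!\rightarrow i^!\varphi$. The next lemma lets us
interchange them after restricting to $Y$.

\begin{lemma}
\label{exchange}
The natural map induces an isomorphism
$H^*_G(Y\times Z,\varphi\,i^!\Q)\{-gr^2\}\cong\A_Z$.
\end{lemma}

\begin{proof}
The complex $i^!\varphi\,\Q$ is supported on $Y\times Z$. So it is
enough to compare the stalks of the direct images on $Y\git G$ of the
two complexes restricted to $Y\times Z$. This is a topological
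question, and we may use the full vanishing cycle functor.

Let $p\in Y$ have a closed orbit, with stabilizer $G_p$. By the
symplectic slice theorem~\cite{Los}, a saturated analytic neighbourhood
of $p$ is isomorphic to one of the base point in $G\times^{G_p}U$,
where
$$
U=\g_p^\perp\oplus V,\qquad \mu(\eta,v)=\eta+\mu_V(v),
$$
and $V$ is a symplectic representation of $G_p$ with quadratic moment
map $\mu_V$. We may therefore replace $(G,X)$ by $(G_p,U)$.

Let $t>0$ act on $U\times\g$ by
$(\eta,v,\omega)\mapsto(t^2\eta,tv,\omega)$. This multiplies $f$ by
$t^2$ and preserves $\mu^{-1}(0)$. Hence all the complexes in question
are conic, that is, constant along the orbits of this action. Let $o$
be the zero section of the projection
${\rm pr}:U\times\g\rightarrow\g$. The origin of $U$ has a basis of
saturated neighbourhoods $U'$ stable under $t\leq1$. A conic complex
has the same cohomology on $U'\times Z$ as on $0\times Z$. It thus
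suffices to show that our map becomes an isomorphism after applying
$o^*$.

Put $L:=R\Gamma_{{\rm Re}f\geq0}\Q$. Let a subscript $0$ denote
restriction to $\{f=0\}$ followed by extension by zero. Since $i^!$
commutes with local cohomology, our map is the second arrow in
$$
i^!L\rightarrow(i^!L)_0\rightarrow i^!(L_0).
$$
The function $f$ vanishes on the zero section. So $o^*$ turns the first
arrow into an isomorphism, and it does the same to $L\rightarrow L_0$.
On conic complexes $o^*={\rm pr}_*$, which commutes with $i^!$. Hence
$o^*$ also turns the composite into an isomorphism, and the claim
follows.
\end{proof}

\section{Three special supports}
We first treat $Z=0$, $Z=\g$ and the nilpotent cone $Z=\N$.

\subsection{The origin}
The function $f$ vanishes on $X\times0$, so Lemma~\ref{exchange} gives
\begin{equation}
\label{origin}
\A_0\cong B_n\{r^2-gr^2\}=B_n\{-\tfrac\rho2n^2\}.
\end{equation}

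\begin{lemma}
\label{upper}
The weights of $B_n^k$ are at most $k$.
\end{lemma}

\begin{proof}
The complex $\Q_{\M_n}$ has weights $\leq0$. So does its direct image
on $Y\git G$. The Hitchin map is proper, so the same holds for the
direct image on the Hitchin base. The latter complex is equivariant for
the contracting $\C^\times$ action. Its cohomology is therefore its
stalk at the origin, which has weights $\leq0$.
\end{proof}

\subsection{The whole Lie algebra}
The function $f$ is linear in $\omega$. Dimensional
reduction~\cite[Theorem A.1]{Dav17} then says that
\begin{equation}
\label{dimred}
(X\times\g\rightarrow X)_*\,\varphi\,\Q\cong R\Gamma_Y\Q_X .
\end{equation}
Write $[S]$ for the weight polynomial of $H^*_c(S)$ in the variable
$q^{1/2}=z^{-1}$. We have $\dim X=2gr^2$ and $w(H^*(BG))=q^{r^2}/[G]$.
So Poincar\'e duality on $X$ gives
$$
w(\A_\g)=q^{(1-g)r^2}\,[Y]/[G].
$$

Mozgovoy and Schiffmann~\cite{MS} and Mellit~\cite{Mel} prove, by
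counting points over finite fields, that the coefficient of $T^n$ in
$\Log\sum_nq^{(1-g)r^2}([Y_n]/[G])\,T^n$ depends only on the rank
$r=nr_0$ and not on the degree. We may therefore compute it in degree
$1$. There the stack is smooth of dimension $(2g-2)r^2+1$ and has pure
cohomology. This gives
\begin{equation}
\label{count}
\sum_{n\geq0}w(\A_\g)\,T^n
=\Exp\Big(q\sum_{n\geq1}q^{\frac\rho2n^2}H_n(-z)\,T^n\Big).
\end{equation}

\subsection{The nilpotent cone}
We use the following theorem of Davison~\cite{Dav24}: the direct image
of the dualizing complex of $\M_n$ on $Y\git G$ is pure of weight $0$.

\begin{proposition}
\label{lower}
The weights of $\A_\N^k$ are at least $k$.
\end{proposition}

\begin{proof}
Put $S:=(X\times\g)\git G$. Let $\Pi:[X\times\g/G]\rightarrow S$ be the
quotient map, $a:S\rightarrow X\git G$ the projection and $o$ its zero
section. The function $f$ descends to $S$. Since $X\times\g$ is smooth,
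$\Pi_*\Q\cong\bigoplus_j\calH^j[-j]$ with $\calH^j$ a polarizable Hodge
module of weight $j$. Hence
$$
\Pi_*\varphi\,\Q\cong\bigoplus_jK_j[-j],\qquad
K_j:=\varphi\,\calH^j,\qquad \D K_j\cong K_j(j).
$$
By~\eqref{dimred} and Davison's theorem, $a_*\Pi_*\varphi\,\Q$ is pure
of weight $0$. So $a_*K_j$ is pure of weight $j$.

Scaling $\omega$ contracts $S$ onto the zero section, and $K_j$ is
monodromic for this action because $f$ is homogeneous. The contraction
principle gives
$$
o^!K_j\cong a_!K_j\cong\D\big(a_*K_j(j)\big),
$$
which is again pure of weight $j$. Thus $o^!\Pi_*\varphi\,\Q$ is pure
of weight $0$, and its $k$-th cohomology group has weights $\geq k$.

This group is the cohomology of $\varphi\,\Q$ with supports in the
preimage of the zero section. It remains to see that a critical point
$(E,\omega)$ lies in that preimage exactly when $\omega$ is nilpotent.
The invariants $\tr\omega^j$ show that nilpotency is necessary.
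Conversely, let $\omega\in\End E$ be nilpotent, and let $Q$ stabilize
the flag of kernels of its powers. Then
$(E,\omega)\in X_Q\times\mathfrak u$, and the cocharacter defining $Q$
takes this point to a limit in $X\times0$.
\end{proof}

By~\eqref{origin}, Lemma~\ref{upper} and Proposition~\ref{lower},
\begin{equation}
\label{inject}
\text{$B_n$ is pure whenever $\A_0\rightarrow\A_\N$ is injective.}
\end{equation}

\section{General case}

\subsection{Jordan strata}
We recall the vanishing cycles of a split quadratic singularity.
Suppose that a function on a smooth variety vanishes on a smooth
subvariety $\Lambda$ of codimension $c$. Suppose also that its critical
locus $\Sigma$ lies in $\Lambda$, and that the Hessian has rank at
least $2c$ along $\Sigma$. Locally $\Lambda=\{b_1=\cdots=b_c=0\}$ and
the function is $\sum a_ib_i$. The rank condition makes the $a_i,b_i$
part of a coordinate system near $\Sigma$, in which $\Sigma=\{a=b=0\}$.
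It follows that
\begin{equation}
\label{thom}
\text{the Gysin map $\Q_\Lambda\{c\}\rightarrow\varphi\,\Q$ is an
isomorphism along $\Sigma$.}
\end{equation}
The resulting generator of a stalk depends only on the family of the
maximal isotropic subspace $T\Lambda/T\Sigma$ of the normal space to
$\Sigma$. Two choices $\Lambda,\Lambda'$ therefore give the same
generator if $T\Lambda\cap T\Lambda'$ has even codimension in
$T\Lambda$.

For a partition $\lambda=(1^{m_1}2^{m_2}\cdots)$, let $\calO_\lambda$
be the nilpotent orbit with $r_0m_i$ Jordan blocks of size $i$, and put
$$
V_\lambda:=\Big(\bigotimes_iB_{m_i}\Big)
\{-\tfrac\rho2\langle\lambda,\lambda\rangle\}.
$$
A \emph{Jordan class} $D\subset\g$ is the set of matrices with $k$
distinct eigenvalues and a prescribed multiset of $k$ nilpotent orbits
on the generalized eigenspaces. There are finitely many of them. For
$\omega\in D$ we have
\begin{equation}
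\label{class}
D\cong(G/G_\omega\times\Conf_k)/\Gamma .
\end{equation}
Here $\Conf_k$ is the space of $k$ distinct ordered points of $\C$, and
$\Gamma\subset S_k$ permutes the eigenvalues that carry the same orbit.
The action of $\Gamma$ is free, so $D$ is smooth.

\begin{proposition}
\label{strata}
We have $\A_{\calO_\lambda}\cong V_\lambda$. If the Jordan class $D$
has orbits $\calO_{\lambda^1},\ldots,\calO_{\lambda^k}$, then
$$
\A_D\cong\big(H^*(\Conf_k)\{-k\}\otimes V_{\lambda^1}\otimes\cdots
\otimes V_{\lambda^k}\big)^\Gamma .
$$
For all other nilpotent orbits and Jordan classes $Z$ we have $\A_Z=0$.
\end{proposition}

\begin{proof}
Let $Z$ be a nilpotent orbit or a Jordan class. Let $\omega\in Z$ have
Jordan decomposition $\omega_s+e$, and let $h$ be a Jacobson--Morozov
cocharacter for $e$ commuting with $\omega_s$.

\emph{The fixed locus.} If $E\in X^\omega$, then $\omega_s$ and $e$ are
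endomorphisms of $E$. So $h$ preserves $X^\omega$. The monodromy
filtration of $e$ is a filtration by subobjects, so $h$ contracts
$X^\omega$ onto its $h$-fixed points. By the Lefschetz decomposition
these are the \emph{split} objects
$$
E=\bigoplus_{\alpha,i}E_{\alpha,i}\otimes\C^i ,
$$
where $\omega$ acts on the factor $\C^i$ as a Jordan block with
eigenvalue $\alpha$. In particular $X^\omega$ is empty unless every
block occurs a multiple of $r_0$ times. This proves the last assertion.

Otherwise write $\rk E_{\alpha,i}=r_0m_{\alpha,i}$. The contraction
commutes with the Levi factor $\prod\GL_{r_0m_{\alpha,i}}$ of
$G_\omega$, so
\begin{equation}
\label{fixed}
H^*_{G_\omega}(Y^\omega)\cong\bigotimes_{\alpha,i}B_{m_{\alpha,i}} .
\end{equation}

\emph{The Hessian.} Put $c:=g\dim(G/G_\omega)$. At a split point,
\eqref{tangent} shows that $\T(E,E)\cong\g^{\oplus2g}$ as a
representation of the group $\prod_{\alpha,i}\GL_i$ acting on the
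factors $\C^i$. The Lie algebra of this group contains $\omega$. So the
Hessian of $f(\cdot,\omega)$ has rank $2c$ there. At any point of
$X^\omega$ the kernel of the Hessian is $\ker\omega_s\cap\ker e$, whose
dimension is constant along the orbits of $h$. By semicontinuity the
rank is at least $2c$ on all of $X^\omega$.

\emph{The vanishing cycles.} Order the eigenvalues of $\omega$. Filter
$\C^r$ by the sums of generalized eigenspaces in this order, and refine
each step by the kernels of the powers of $e$. Let $Q(\omega)$ be the
stabilizer of this flag; then $2\dim\mathfrak u=\dim(G/G_\omega)$. The
variety $X_{Q(\omega)}$ contains $X^\omega$, and it has codimension $c$
by Lemma~\ref{flags}. Since $\omega$ acts by scalars on the graded
pieces of the flag, the same lemma shows that $f(\cdot,\omega)$
vanishes on $X_{Q(\omega)}$.

Locally on $Z$ we can thus apply~\eqref{thom} to $f|_{X\times Z}$, with
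$$
\Lambda=\{(p,\omega):p\in X_{Q(\omega)}\},\qquad
\Sigma=\{(p,\omega):p\in X^\omega\}.
$$
Take two orderings of the eigenvalues, with parabolic subalgebras
$\mathfrak q$ and $\mathfrak q'$. Both are defined by cocharacters of
$\prod\GL_i$. So at a split point the tangent spaces of $X_Q$ and
$X_{Q'}$ correspond to $\mathfrak q^{\oplus2g}$ and
$(\mathfrak q')^{\oplus2g}$, and their intersection has even
codimension in each. Every connected component of $X^\omega$ contains a
split point. Hence the local trivializations agree, and the vanishing
cycle complex of $f|_{X\times Z}$ is $\Q_\Sigma\{c\}$.

\emph{Conclusion.} Since $Z$ is smooth, $i^!\Q=\Q\{r^2-\dim Z\}$. Put
$k=0$ if $Z$ is a nilpotent orbit, so that
$\dim Z=\dim(G/G_\omega)+k$ in both cases. Lemma~\ref{exchange} gives
$$
\A_Z\cong H^*_G\big(\Sigma\cap(Y\times Z)\big)
\{-(g-1)\dim G_\omega-k\}.
$$
The centralizer of an element of $\calO_\lambda$ has dimension
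$r_0^2\langle\lambda,\lambda\rangle$. The result now follows
from~\eqref{class} and~\eqref{fixed}.
\end{proof}

\begin{remark}
It follows that $\sum_nw(\A_{\{\omega^N=0\}})T^n$ is the part of the
left hand side of~\eqref{main-fmla} with $\lambda_1\leq N$. The same
proof works for $X=\g^{2g}$ with $\mu=\sum_j[x_j,y_j]$ and $r_0=1$.
There $Y$ is a cone and $B_m=H^*(B\GL_m)$, so one obtains the truncated
series ${\rm Hua}_N$ of~\cite{RV}.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}
Put $V:=\bigoplus_{\lambda\neq0}V_\lambda T^{|\lambda|}$, so that the
left hand side of~\eqref{main-fmla} is $1+w(V)$. Decompose $\g$ into
Jordan classes. By~\eqref{les} and Proposition~\ref{strata},
$$
\sum_{n\geq0}w(\A_\g)\,T^n
=\sum_{k\geq0}w\Big(\big(H^*(\Conf_k)\{-k\}\otimes
V^{\otimes k}\big)^{S_k}\Big).
$$
The space $H^*(\Conf_k)\{-k\}$ is dual to $H^*_c(\Conf_k)$. By
Getzler's formula~\cite{Get}, the $S_k$-equivariant weight polynomials
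of the spaces $H^*_c(\Conf_k)$ have generating series
$\Exp([\C]\Log(1+p_1))$, where $p_1$ is the first power sum. Since
$[\C]=q$, we get
$$
\sum_{n\geq0}w(\A_\g)\,T^n=\Exp\big(q\,\Log(1+w(V))\big).
$$
Compare this with~\eqref{count}, take $\Log$ and divide by $q$. \qed

\subsection{Extending classes from an orbit}
Let $\lambda'_j:=\sum_{i\geq j}m_i$ and consider
$$
\sigma_\lambda:\prod_i\M_{m_i}\rightarrow\prod_j\M_{\lambda'_j},
\qquad (E_i)_i\mapsto\Big(\bigoplus_{i\geq j}E_i\Big)_j .
$$

\begin{lemma}
\label{extend}
The image of
$\A_{\overline{\calO}_\lambda}\rightarrow\A_{\calO_\lambda}\cong V_\lambda$
contains the image of $\sigma_\lambda^*$.
\end{lemma}

\begin{proof}
Take $e\in\calO_\lambda$ and let $Q=Q(e)$ stabilize the flag of kernels
of its powers. The steps of this flag have dimensions $r_0\lambda'_j$.
The map $G\times^Q\mathfrak u\rightarrow\overline{\calO}_\lambda$ is
proper, and it is an isomorphism over $\calO_\lambda$. By
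Lemma~\ref{flags},
$$
\nu:G\times^Q(X_Q\times\mathfrak u)\rightarrow
X\times\overline{\calO}_\lambda
$$
is a proper map from a smooth variety, and $f\circ\nu=0$. The dimension
of its source is less than that of $X\times\g$ by
$b:=r^2+(g-1)\dim\calO_\lambda$. Applying $\varphi$ to the Gysin map
$\nu_*\Q\{b\}\rightarrow i^!\Q$, we obtain
$$
\nu_*\Q\{b\}\rightarrow\varphi\,i^!\Q\rightarrow i^!\varphi\,\Q .
$$
Restrict to $Y\times\overline{\calO}_\lambda$ and take equivariant
cohomology. By proper base change and Lemma~\ref{flags} this gives a
map
$$
\Big(\bigotimes_jB_{\lambda'_j}\Big)
\{-\tfrac\rho2\langle\lambda,\lambda\rangle\}
\rightarrow\A_{\overline{\calO}_\lambda}.
$$

Over $\calO_\lambda$, the map $\nu$ is the inclusion of the subvariety
$\Lambda$ from the proof of Proposition~\ref{strata}. By~\eqref{thom},
the composite with restriction to $\calO_\lambda$ is therefore the
pullback $H^*_Q(X_Q\cap Y)\rightarrow H^*_{G_e}(Y^e)$. For a split
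object $\bigoplus_iE_i\otimes\C^i$ we have
$\ker e^j/\ker e^{j-1}=\bigoplus_{i\geq j}E_i$. So this pullback is
$\sigma_\lambda^*$.
\end{proof}

Call a class in $B_m$ \emph{tautological} if it is a polynomial in the
K\"unneth components of the Chern character of the universal bundle on
$\M_m\times C$. Let $U_j$ be the universal bundle on the $j$-th factor
of the target of $\sigma_\lambda$. Then
$$
{\rm ch}(E_i)=\sigma_\lambda^*\big({\rm ch}(U_i)-{\rm ch}(U_{i+1})\big),
$$
so the image of $\sigma_\lambda^*$ contains the tautological classes of
every factor $B_{m_i}$. For $i=\lambda_1$ it contains all of $B_{m_i}$,
because the last component of $\sigma_\lambda$ is the projection to
that factor.

\begin{proposition}
\label{criterion}
If every class in $B_m$ is tautological for all $m\leq n-2$, then $B_n$
is pure.
\end{proposition}

\begin{proof}
If $|\lambda|=n$ and $1\leq i<\lambda_1$, then $m_i\leq n-2$. So every
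$\sigma^*_\lambda$ is surjective. Choose closed sets
$0=Z_0\subset Z_1\subset\cdots\subset Z_l=\N$ such that each
$Z_j\setminus Z_{j-1}$ is a single orbit $\calO$. Then
$\overline\calO\subset Z_j$. By Proposition~\ref{strata} and
Lemma~\ref{extend}, the map $\A_{Z_j}\rightarrow\A_\calO$ is
surjective. By~\eqref{les}, each map
$\A_{Z_{j-1}}\rightarrow\A_{Z_j}$ is injective. Now
apply~\eqref{inject}.
\end{proof}

\subsection{Proof of Theorem~\ref{pure} and Corollary~\ref{explicit}}
Markman~\cite{Mar02} proved that every class in $B_1$ is tautological,
for any slope. So Proposition~\ref{criterion} applies when $n\leq3$.
The only other case with $r\leq4$ is $n=4$, $r_0=1$. Tensoring with a
line bundle, we may assume $d=0$. Then every class in $B_2$ is
tautological by the Kirwan surjectivity theorem of~\cite{DWWW}, and
Proposition~\ref{criterion} applies again.

For the corollary, take the coefficient of $T^n$ in~\eqref{main-fmla},
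divide by $q^{\rho n^2/2}$ and put $z=-t$. This gives $P_1=H_1$ and
\begin{align*}
P_2+sP_1&=H_2+s\,S^2H_1,\\
P_3+s^2P_1^2+s^3P_1&=H_3+s^2H_2H_1+s^3S^3H_1,\\
P_4+s^3P_2P_1+s^4P_2+s^5P_1^2+s^6P_1
&=H_4+s^3H_3H_1+s^4S^2H_2+s^5H_2\,S^2H_1+s^6S^4H_1,
\end{align*}
the last for $r_0=1$. These are the stated formulas. \qed

\subsection{Proof of Proposition~\ref{range}}
Here $r_0=1$ and $\rho=2g-2$. Shift the groups $\A_Z$ so that
$\A_0=B_n$. Then $\A_{\calO_\lambda}$ has weights at least
$\rho(n^2-\langle\lambda,\lambda\rangle)$. This bound is $2\rho(n-1)$
for $\lambda=(2,1^{n-2})$ and is larger for the other non-zero orbits.
For $n\geq4$ it is at least $\rho(4n-8)$ for those other orbits.

Let $a\geq2$ and $j\leq\rho(a-1)$. We claim that $\Gr^W_jB_a$ lies in
degree $j$ and is spanned by tautological classes. In rank $a$ no
non-zero orbit contributes to weight $j$, so
$\Gr^W_jB_a=\Gr^W_j\A_\N$. This space lies in degree $j$ by
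Lemma~\ref{upper} and Proposition~\ref{lower}. As the same holds for
smaller weights, it equals $B_a^j$. By~\eqref{main-fmla} its dimension
is the coefficient of $t^j$ in $H_a$.

The cohomology of the stack ${\rm Bun}$ of vector bundles of rank $a$
and any fixed degree is freely generated by tautological
classes~\cite{AB}. Markman's theorem thus gives
$\dim B_a^j\leq\dim H^j({\rm Bun})$. On the other hand, the unstable
bundles have codimension greater than $(g-1)(a-1)$. So $H^j({\rm Bun})$
injects into the cohomology of the stack of semistable bundles. This
injection factors through $B_a^j$, and the claim follows.

Now let $j\leq\rho(3n-5)$. The only non-zero orbit that contributes to
weight $j$ is that of $\lambda=(2,1^{n-2})$. It does so through weight
$j-2\rho(n-1)\leq\rho(n-3)$ of $B_{n-2}\otimes B_1$. By the claim and
Lemma~\ref{extend}, these classes extend to the closure of the orbit.
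Since $\Gr^W_j$ is exact, $\Gr^W_jB_n$ injects into $\Gr^W_j\A_\N$. It
therefore lies in degree $j$, which proves the first assertion.

For the second, consider $I:=\bigoplus_kW_{k-1}B_n^k$. It is a
submodule of the finitely generated $H^*(BG)$-module $B_n$. Let $\xi$
be a diagonal matrix whose eigenvalues have multiplicities $n_a\leq4$.
Then $Y^\xi=\prod_aY_{n_a}$ has pure equivariant cohomology by
Theorem~\ref{pure}, so $I$ restricts to zero on it. By the localization
theorem, $\xi$ is not in the support of $I$. Hence every point of that
support has an eigenvalue of multiplicity at least $5$, and the support
has dimension at most $n-4$. It follows that $\dim I^k=O(k^{n-5})$.

Finally, the spectral sequence $H^*(BG)\otimes H^*(Y)\Rightarrow B_n$
shows that $k-j$ is bounded whenever $\Gr^W_jB_n^k\neq0$. Therefore
$\dim B_n^k-c_k=O(k^{n-5})$. \qed

\end{document}
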